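\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
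\newcommand{\dK}{\widehat{K}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}
\title{On geometric fixed point spectra and the\\ Vandermonde determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davies proved that the stack of injections from a finite abelian group into an oriented $\PP$-divisible group is an affine flat torsor under the automorphisms of the finite group. From this he obtained faithful Galois actions on the geometric fixed points of tempered cohomology theories. In this article, both theorems are derived from the Vandermonde determinant. Locally on the base, the stack of injections is the locus where one such determinant is invertible, and this invertibility shows that its ring of functions is free over the homotopy fixed points, on an explicit set of monomials. No Galois theory of rings or ring spectra is used, nor any spectral sequence.
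\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let a finite group $W$ act on an $\E_\infty$-ring $B$ through $A$-algebra maps. Following Rognes \cite{Rog}, the map $A\to B$ is a \emph{$W$-Galois extension} if $A\simeq B^{hW}$ and
\[h\colon B\otimes_A B\longrightarrow \prod_W B,\qquad b\otimes b'\longmapsto (b\,\sigma(b'))_{\sigma\in W}\]
is an equivalence. It is \emph{faithful} if $B\otimes_A-$ is conservative. The oldest examples come from adjoining an element whose conjugates have invertible differences, in which case $h$ is a Vandermonde matrix.

Davies \cite{Dav} recently placed the extensions $\KU[\frac1n]\to\KU[\frac1n,\zeta_n]$ and $\TMF[\frac1n]\to\TMF(n)$ in a large family of Galois extensions, built from geometric fixed points of equivariant cohomology theories. The purpose of this article is to show that the Vandermonde argument accounts for the whole family.

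\subsection*{The geometric statement}
Let $\G$ be a $\PP$-divisible group over a spectral stack $\M$, and let $\dK$ be the Pontryagin dual of a finite abelian group $K$. The stack $\G[\dK]$ of homomorphisms $\dK\to\G$ contains an open substack $\Inj(\dK,\G)$ of injections, on which $\Aut(\dK)$ acts. A quotient map $\Y\to\Y/W$ of $\M$-stacks is called an \emph{affine flat $W$-torsor over $\M$} if $\Y/W\to\M$ is affine and flat.

\begin{theoremalph}\label{thm:A}
Suppose that $\G$ is oriented, or more generally has dimension at most one. For every subgroup $W\leq\Aut(\dK)$, the map
\[\Inj(\dK,\G)\longrightarrow\Inj(\dK,\G)/W\]
is an affine flat $W$-torsor over $\M$.
\end{theoremalph}

For oriented $\G$ and $W=\Aut(\dK)$, this is \cite[Thm.~A]{Dav}, and the quotient is the stack of subgroups $\Sub(\dK,\G)$.

Here is the idea. Let $n$ be the exponent of $K$. As $\G$ has dimension at most one, $\G[n]$ locally has a coordinate $x$. Evaluating $x$ at the image of $\chi\in\dK$ gives a function $x_\chi$ on $\G[\dK]$, and a homomorphism is injective exactly when these functions take distinct values on it. So $\Inj(\dK,\G)=\Spec B$ is obtained by inverting
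\[\Delta=\prod_{\chi\neq\psi}(x_\chi-x_\psi).\]
The group $W$ permutes the $x_\chi$. Vandermonde's formula then supplies $|W|$ monomials in the $x_\chi$ whose conjugates form an invertible matrix. This matrix is an equivariant equivalence $B^{\oplus|W|}\simeq\prod_W B$, and its homotopy fixed points say that $B$ is \emph{free} over $B^{hW}$. The theorem follows from this freeness.

\subsection*{Tempered cohomology theories}
An oriented $\G$ determines a tempered cohomology theory \cite{EC3}, represented by a global $\E_\infty$-ring $\Gamma(\G)$ \cite{BDL26}. Recall that $\M$ is \emph{$0$-affine} if global sections give an equivalence $\QCoh(\M)\simeq\Mod_{\Gamma(\M)}$. In that case Balderrama--Davies--Linskens \cite[Thm.~F \& Rmk.~5.3.8]{BDL26} give an equivalence of $\E_\infty$-rings
\begin{equation}\label{eq:dictionary}
\Phi^K\Gamma(\G)\simeq\Gamma(\Inj(\dK,\G)).
\end{equation}
As in \cite{Dav}, the tautological action of $\Aut(\dK)$ on the geometric fixed points is the one transported along \eqref{eq:dictionary}.

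\begin{theoremalph}\label{thm:B}
Suppose that $\G$ is oriented and $\M$ is $0$-affine, and put $B=\Phi^K\Gamma(\G)$. For every subgroup $W\leq\Aut(\dK)$, the maps
\[B^{hW}\to B,\qquad \Perf(B)^{hW}\to\Perf(B)\]
are faithful $W$-Galois extensions, the first of $\E_\infty$-rings and the second of $2$-rings.
\end{theoremalph}

If $K$ is a subgroup of a finite group $H$, then conjugation embeds the global Weyl group $N_HK/C_HK$ into $\Aut(K)\cong\Aut(\dK)$. Hence Theorem~\ref{thm:B} contains all of \cite[Thm.~B]{Dav}. We do not revisit the global refinement or the decompositions of module categories which \cite{Dav} obtains as applications.

\subsection*{Relation to earlier work}
The proof of Theorem~\ref{thm:A} in \cite{Dav} has two substantial inputs. The first is the affineness of $\Inj(\dK,\G)$, taken from the proof of \cite[Cor.~5.5.17]{BDL26}, where this stack is also obtained locally by inverting an element. The second is Lurie's theorem \cite[Pr.~B.7.5.5]{SAG} that an action on an $\E_\infty$-ring which is free on $\pi_0$ gives a finite \'etale Galois extension. That theorem lifts the Galois theory of commutative rings \cite{CHR} to ring spectra. The proof of Theorem~\ref{thm:B} in \cite{Dav} further uses ambidexterity for presentable categories and Rognes' Galois correspondence.

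None of these results is needed below: inverting $\Delta$ gives the affineness, the Galois condition, faithfulness and flatness together. The argument also yields explicit bases and treats all subgroups $W$ at once. We do follow \cite{Dav} in two formal steps, namely comparing an action groupoid with a \v{C}ech nerve and using $0$-affineness to pass to global sections. Besides the basic formalism of stacks and modules, Theorem~\ref{thm:A} relies only on flat descent and the local freeness of the conormal module of a $p$-divisible group. The equivalence \eqref{eq:dictionary} is quoted, as it is in \cite{Dav}, and serves only to identify the ring in Theorem~\ref{thm:B}.

The algebraic ingredients are classical. Monomial bases of the kind used here go back to Artin \cite{Art} for symmetric groups and appear in Steinberg \cite{Ste} for general linear groups. Lemma~\ref{lem:coordinate} is the usual index form argument, studied systematically in \cite{ABHS}. For Lubin--Tate theory, Galois extensions obtained by inverting Euler classes are due to Hopkins--Kuhn--Ravenel \cite[\S6]{HKR}.

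\subsection*{Outline}
Section~\ref{sec:geometry} contains the Vandermonde lemma and the proof of Theorem~\ref{thm:A}. Section~\ref{sec:galois} deduces Theorem~\ref{thm:B} and gives two examples. Appendix~\ref{sec:appendix} proves two standard facts, on descent and on the dimension of oriented groups.

\subsection*{Notation}
Categories are $\infty$-categories. A \emph{$2$-ring} is a commutative algebra in small idempotent complete stable categories. Stacks are the fpqc stacks on $\E_\infty$-rings of \cite{BDL25}. They are colimits of affines, their colimits commute with base change, and $\QCoh$ and $\Gamma$ turn colimits into limits. We write $\X_R$ for the base change of an $\M$-stack $\X$ along $\Spec R\to\M$. A \emph{geometric point} of $R$ is a map from $\pi_0R$ to an algebraically closed field.

For $\PP$-divisible groups we follow \cite[\S2.6]{EC3}. Over $\Spec R$, the stack $\G[N]$ attached to a finite abelian group $N$ is $\Spec\OO_N$, where $\OO_N$ is a finite flat $R$-algebra depending covariantly on $N$. Moreover $\Spec\pi_0\OO_N=\Hom(N,\G^\heartsuit)$ for a classical $\PP$-divisible group $\G^\heartsuit$ over $\pi_0R$. We say that $\G$ has \emph{dimension at most one} if, for all $\Spec R\to\M$ and $m\geq1$, the geometric fibres of $\G^\heartsuit[m]$ have tangent spaces of dimension at most one at the origin. Oriented groups have this property (Lemma~\ref{lem:dimension}).

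\begin{center}
\emph{Throughout, $K$ is a finite abelian group of exponent $n$,\\ and $\G$ is a $\PP$-divisible group over $\M$ of dimension at most one.}
\end{center}

\section{Monomial bases and the moduli of subgroups}\label{sec:geometry}

\subsection{Torsors from Vandermonde determinants}
Let a finite group $W$ act faithfully on a set $T=\{t_1,\dots,t_r\}$. Write $W_i$ for the subgroup fixing each of $t_1,\dots,t_i$, so that $W_0=W$ and $W_r=1$. Put $d_i=[W_{i-1}:W_i]$.

\begin{lemma}\label{lem:vandermonde}
Let $W$ act on an $\E_\infty$-ring $B$, and put $A=B^{hW}$. Suppose given elements $x_t\in\pi_0B$ for $t\in T$ such that $\sigma(x_t)=x_{\sigma t}$ for all $\sigma\in W$, and such that $x_s-x_t$ is a unit whenever $s\neq t$. Then $B$ is a free $A$-module on the $|W|$ monomials
\begin{equation}\label{eq:monomials}
m=x_{t_1}^{a_1}\cdots x_{t_r}^{a_r},\qquad 0\leq a_i<d_i,
\end{equation}
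and $h\colon B\otimes_AB\to\prod_WB$ is an equivalence.
\end{lemma}

\begin{proof}
We first show that the matrix $V=(\sigma(m))_{\sigma,m}$ is invertible over $\pi_0B$. Let $F_i$ be the ring of functions $W/W_i\to\pi_0B$, and define $u_i\in F_i$ by $u_i(\sigma W_i)=x_{\sigma t_i}$. Each fibre of $W/W_i\to W/W_{i-1}$ has $d_i$ elements. These send $t_i$ to distinct elements of $T$, so the values of $u_i$ on the fibre have invertible differences. By Vandermonde's formula on each fibre, $1,u_i,\dots,u_i^{d_i-1}$ is a basis of $F_i$ over $F_{i-1}$. The products $u_1^{a_1}\cdots u_r^{a_r}$ are therefore a basis of $F_r=\prod_W\pi_0B$ over $F_0=\pi_0B$. These products are the columns of $V$.

Now let $P=\bigoplus_mB$, with $W$ acting on each summand. Let $\nu\colon P\to B$ be the $A$-linear map which multiplies the $m$th summand by $m$. The forgetful functor $\Fun(BW,\Mod_A)\to\Mod_A$ has coinduction $N\mapsto\prod_WN$ as its right adjoint, and $(\prod_WN)^{hW}\simeq N$. So $\nu$ is adjoint to an equivariant map $\tilde\nu\colon P\to\prod_WB$ with components $\nu\circ\sigma$. On homotopy groups, the $\sigma$-component is
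\[(b_m)_m\longmapsto\sum_m\sigma(b_m)\,m=\sigma\Big(\sum_m b_m\,\sigma^{-1}(m)\Big).\]
As $V$ is invertible, $\tilde\nu$ is an equivalence. Hence so is $\tilde\nu^{hW}$, which is the composite
\[\bigoplus_mA=P^{hW}\longrightarrow P\xrightarrow{\ \nu\ }B.\]
This says that the monomials are a basis. Finally, $h$ is $B$-linear, and its matrix in the basis $1\otimes m$ is $V$.
\end{proof}

\begin{cor}\label{cor:quotient}
In the situation of Lemma~\ref{lem:vandermonde}, we have $(\Spec B)/W\simeq\Spec A$. If $W$ acts through $R$-algebra maps and $B$ is flat over $R$, then $A$ is flat over $R$.
\end{cor}

\begin{proof}
Being free of positive rank, $B$ is faithfully flat over $A$. So $\Spec A$ is the colimit of the \v{C}ech nerve of $\Spec B\to\Spec A$. The action groupoid, whose colimit is $(\Spec B)/W$, maps to this \v{C}ech nerve. In degree $q$ this map is $\Spec$ of $B^{\otimes_A(q+1)}\to\prod_{W^q}B$, which is an equivalence by $q$ applications of $h$. For the second claim, $1$ is among the monomials, so $A$ is a direct summand of $B$ as an $R$-module.
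\end{proof}

\subsection{The stack of injections}
A point $\Spec C\to\G[\dK]$ determines a homomorphism $\dK\to\G^\heartsuit(k)$ for each geometric point $\pi_0C\to k$.

\begin{mydef}
The substack $\Inj(\dK,\G)\subseteq\G[\dK]$ consists of those points for which all of these homomorphisms are injective.
\end{mydef}

A homomorphism fails to be injective exactly when it factors through $\widehat L$ for a proper subgroup $L<K$. So this is the open complement of the $\G[\widehat L]$, which is the definition in \cite{BDL26,Dav}. Its formation commutes with base change in $\M$. Its space of $C$-points is a union of path components of $\G[\dK](C)$ preserved by $\Aut(\dK)$, so the action restricts to it.

\subsubsection{Coordinates}
A \emph{coordinate} over $\Spec R\to\M$ is an element generating $\pi_0\OO_{\Z/n}$ as a $\pi_0R$-algebra. The base change of a coordinate is again a coordinate.

\begin{lemma}\label{lem:coordinate}
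For every $\Spec R\to\M$, there is a faithfully flat $R$-algebra over which a coordinate exists.
\end{lemma}

\begin{proof}
Put $O=\pi_0\OO_{\Z/n}$, and let $k$ be a geometric point of $R$. The Artinian ring $O\otimes k$ is a product of local rings, each isomorphic by translation to the local ring at the origin. The latter has principal maximal ideal by our assumption on the dimension, so it is $k[z]/(z^s)$ for some $s$. Choosing distinct $c_i\in k$, one for each factor, gives $O\otimes k\cong k[z]/\prod_i(z-c_i)^s$. Thus $O\otimes k$ is generated by one element.

Working separately on the members of a finite Zariski cover, we may assume that $O$ has a basis $e_1,\dots,e_q$. Let $R[y]=R\otimes\Sigma^\infty_+\mathbf{N}^q$ be the flat polynomial algebra on $y_1,\dots,y_q$, and put $x=\sum_jy_je_j$. Let $\delta\in\pi_0R[y]$ be the determinant of $1,x,\dots,x^{q-1}$ in the basis $(e_j)$. Then $x$ is a coordinate over the flat $R$-algebra $R[y][\delta^{-1}]$. For each geometric point $k$ of $R$, a generator of $O\otimes k$ gives a point of $k^q$ at which $\delta\neq0$. So this algebra is faithfully flat.
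\end{proof}

\subsubsection{The quotient stack}
Given a coordinate $x$ and $\chi\in\dK$, let $x_\chi\in\pi_0\OO_{\dK}$ be the image of $x$ under the map induced by $\Z/n\to\dK$, $1\mapsto\chi$. Put $\Delta=\prod_{\chi\neq\psi}(x_\chi-x_\psi)$.

\begin{prop}\label{pr:local}
Let $x$ be a coordinate over $\Spec R\to\M$, let $W\leq\Aut(\dK)$, and put $B=\OO_{\dK}[\Delta^{-1}]$. Then
\[\Inj(\dK,\G)_R\simeq\Spec B,\qquad \Inj(\dK,\G)_R/W\simeq\Spec B^{hW},\]
and $B^{hW}$ is flat over $R$. Moreover, $B^{hW}\to B$ is a $W$-Galois extension, free on the monomials \eqref{eq:monomials} for any ordering of $T=\dK$.
\end{prop}

\begin{proof}
A geometric point of $\OO_{\dK}$ is a geometric point $k$ of $R$ together with a homomorphism $f\colon\dK\to\G^\heartsuit(k)$. The value of $x_\chi$ there is $x(f(\chi))$. Since $x$ is a generator, an element of $\G^\heartsuit[n](k)$ is determined by the value of $x$ on it. So $\Delta$ is nonzero at this point if and only if $f$ is injective. Hence a map $\OO_{\dK}\to C$ lies in $\Inj(\dK,\G)$ if and only if it inverts $\Delta$, which is the first equivalence.

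In particular, $W$ acts on the flat $R$-algebra $B$, compatibly with its action on $\OO_{\dK}$. Functoriality of $N\mapsto\OO_N$ gives $\sigma(x_\chi)=x_{\sigma\chi}$, and the differences $x_\chi-x_\psi$ for $\chi\neq\psi$ are units in $\pi_0B$. Now apply Lemma~\ref{lem:vandermonde} and Corollary~\ref{cor:quotient}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $\X=\Inj(\dK,\G)/W$, and fix $\Spec R\to\M$. Choose a faithfully flat $R$-algebra $R'$ with a coordinate. Quotients commute with base change, so $\X_{R'}$ is affine and flat over $R'$ by Proposition~\ref{pr:local}. By descent (Lemma~\ref{lem:descent}), $\X_R$ is affine and flat over $R$.
\end{proof}

\section{Galois extensions of geometric fixed points}\label{sec:galois}

\subsection{Passing to global sections}
By \eqref{eq:dictionary} and Lemma~\ref{lem:dimension}, Theorem~\ref{thm:B} is a special case of the following.

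\begin{theorem}\label{thm:sections}
Let $\M$ be $0$-affine and $W\leq\Aut(\dK)$. Put $B=\Gamma(\Inj(\dK,\G))$ and $A=B^{hW}$. Then $\Perf(A)\simeq\Perf(B)^{hW}$, and both $A\to B$ and $\Perf(A)\to\Perf(B)$ are faithful $W$-Galois extensions.
\end{theorem}

\begin{proof}
Write $\Y=\Inj(\dK,\G)$ and $\X=\Y/W$, so that $\Gamma(\X)=A$. Both stacks are affine over $\M$, by Theorem~\ref{thm:A} for $W$ and for the trivial group. They therefore define commutative algebras $\mathcal A\to\mathcal B$ in $\QCoh(\M)$, with values $\Gamma(\X_R)\to\Gamma(\Y_R)$ on $\Spec R$ and with global sections $A\to B$.

\emph{Rings.} Consider the pullback functors $\QCoh(\M)\to\Mod_R$ for those $R$ which admit a coordinate. They preserve relative tensor products, and they are jointly conservative by Lemma~\ref{lem:coordinate}. By Proposition~\ref{pr:local}, each sends $\mathcal A\to\mathcal B$ to a Galois extension which is free of positive rank. So $\mathcal B\otimes_{\mathcal A}\mathcal B\to\prod_W\mathcal B$ is an equivalence and $\mathcal B\otimes_{\mathcal A}-$ is conservative. As $\M$ is $0$-affine, $\Gamma$ is a symmetric monoidal equivalence, so $A\to B$ has the same two properties.

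\emph{$2$-rings.} Again by $0$-affineness,
\[\Mod_A\simeq\Mod_{\mathcal A}(\QCoh(\M))\simeq\lim_{\Spec R\to\M}\Mod_{\Gamma(\X_R)}\simeq\QCoh(\X),\]
and likewise $\Mod_B\simeq\QCoh(\Y)$, equivariantly. Hence $\Mod_A\simeq(\Mod_B)^{hW}$. Perfect modules are the dualisable ones, and passing to dualisable objects commutes with limits \cite[Pr.~4.6.1.11]{HA}, so $\Perf(A)\simeq\Perf(B)^{hW}$. The second Galois condition is
\[\Perf(B)\otimes_{\Perf(A)}\Perf(B)\simeq\Perf(B\otimes_AB)\simeq\prod_W\Perf(B).\]

It remains to prove faithfulness. Let $F\colon\mathcal C\to\mathcal D$ be a map of $\Perf(A)$-modules which becomes an equivalence after base change to $\Perf(B)$. The base change of $\mathcal C$ is the category of compact objects in $\Mod_B(\Ind\mathcal C)$. It is generated by the objects $c\otimes_AB$ with $c\in\mathcal C$, and
\[\map_B(c\otimes_AB,\,z\otimes_AB)\simeq\map(c,z)\otimes_AB\qquad\text{for }z\in\Ind\mathcal C.\]
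The same holds for $\mathcal D$. As $A\to B$ is faithful, this formula shows that $F$ is fully faithful.

Suppose that $z\in\Ind\mathcal D$ satisfies $\map(Fc,z)=0$ for all $c$. The objects $Fc\otimes_AB$ generate $\Mod_B(\Ind\mathcal D)$, so the formula gives $z\otimes_AB=0$. Then $\map(d,z)\otimes_AB=0$ for all $d\in\mathcal D$, and so $z=0$. Thus the image of $F$ generates $\Ind\mathcal D$. Since $\mathcal C$ is idempotent complete, $F$ is an equivalence.
\end{proof}

\subsection{Examples}
When $\M$ is affine and already has a coordinate, Proposition~\ref{pr:local} gives an explicit basis for the extension of Theorem~\ref{thm:B}.

\begin{example}[Complex $K$-theory]
Take $\G=\mu_{\PP^\infty}$ over $\KU$ and $K=C_n$, so that $\pi_0\OO_{\Z/n}=\Z[x]/(x^n-1)$. Inverting $\Delta=\prod_{i\neq j}(x^i-x^j)$ produces $\Z[\frac1n,\zeta_n]$. Let $W=(\Z/n)^\times$, and list a generator of $\dK$ first. Then $W_1=1$, and we recover the power basis $1,\zeta_n,\dots,\zeta_n^{\varphi(n)-1}$.
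\end{example}

\begin{example}[Lubin--Tate theory]
Take the Quillen $p$-divisible group over a Lubin--Tate spectrum $E$, and let $K=(C_p)^s$ with $s$ at most the height. By Weierstrass preparation, $x$ is a coordinate on $\pi_0E[[x]]/([p](x))$, and $x_\chi$ is the Euler class of $\chi$. Let $W=\GL_s(\mathbf F_p)$, and list a basis $\chi_1,\dots,\chi_s$ of $\dK$ first. Then $\Phi^KE$ is free over $(\Phi^KE)^{hW}$ on the monomials
\[x_{\chi_1}^{a_1}\cdots x_{\chi_s}^{a_s},\qquad 0\leq a_i<p^s-p^{i-1}.\]
\end{example}

\appendix
\section{Standard facts on descent and orientations}\label{sec:appendix}

\begin{lemma}\label{lem:descent}
Let $\X$ be a stack over $\Spec R$, and let $R\to R'$ be faithfully flat. If $\X_{R'}$ is affine and flat over $R'$, then $\X$ is affine and flat over $R$.
\end{lemma}

\begin{proof}
Let $R^\bullet$ be the \v{C}ech nerve of $R\to R'$, so that $\X_{R^\bullet}=\Spec A^\bullet$ is levelwise affine. Flat descent \cite[\S D.6.3]{SAG} is a symmetric monoidal equivalence $\Mod_R\simeq\lim\Mod_{R^\bullet}$. It provides an $R$-algebra $A$ with $A\otimes_RR^\bullet\simeq A^\bullet$. Then
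\[\X\simeq\colim\X_{R^\bullet}\simeq\colim\Spec(A\otimes_RR^\bullet)\simeq\Spec A.\]
Flatness is a condition on homotopy groups, and $\pi_*(A\otimes_RR')\cong\pi_*A\otimes_{\pi_0R}\pi_0R'$. So it descends along the faithfully flat map $\pi_0R\to\pi_0R'$.
\end{proof}

Part of the definition of an orientation over $R$ \cite[\S\S2.5--2.6]{EC3} is that, for each prime $p$, the identity component of the $p$-primary part is a one-dimensional formal group over the $p$-completion $R^\wedge_p$. This is all that we use of it.

\begin{lemma}\label{lem:dimension}
An oriented $\PP$-divisible group $\G$ has dimension at most one.
\end{lemma}

\begin{proof}
Work over $\Spec R$, and let $k$ be a geometric point. The tangent space of $\G^\heartsuit[m]_k$ at the origin is a $k$-vector space killed by $m$. It therefore vanishes in characteristic zero, and in characteristic $p$ it lies in the tangent space of $\G^\heartsuit[p]_k$.

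The latter is dual to $\omega\otimes k$, where $\omega$ is the conormal module of the origin in $\G^\heartsuit[p]$ over $\pi_0(R)/p$. For any $p$-divisible group over an $\mathbf F_p$-algebra, this module is finitely generated and projective \cite[II.3.3.20]{Mes}. By the orientation, $\omega$ has rank one after base change along
\[\pi_0(R)/p\longrightarrow\pi_0(R^\wedge_p)/p.\]
This map is injective, because its source injects into $\pi_0(R/p)\cong\pi_0(R^\wedge_p/p)$. The projective module $\bigwedge^2\omega$ thus embeds in its base change, which is zero. So $\omega$ has rank at most one everywhere.
\end{proof}

\end{document}
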